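# Ergodic twists on infinite hyperbolic surfaces and the Kahn–Marković conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Šarić proved that infinitely many pairs of pants, with arbitrary cuff lengths, can be glued with twists that make the surface complete. Kahn and Marković conjectured that, for flute surfaces, the twists can even be chosen to make the geodesic flow ergodic. We disprove this conjecture and determine exactly when its conclusion holds: an ergodic twist exists if and only if $\liminf(\ell_{n+1}-\ell_n)\le 0$. More generally, we solve the problem for every pants decomposition of a finite genus surface with countably many ends. For surfaces of arbitrary topology, we prove that almost every twist is ergodic whenever the dual graph, with conductances $\ell(1+\ell)$, is recurrent. The quadratic growth of these conductances is sharp.

## 1. Introduction

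### Setting

Let $\Sigma$ be a connected oriented surface glued from infinitely many pairs of pants. Each hole of each pair of pants is either a cusp or is glued to another hole along a *cuff*. The *dual graph* $G$ has the pants as vertices and the cuffs as edges. Fix a length $\ell_e>0$ for every cuff $e$.

A *twist* is a point $t$ of $\mathbb T=\prod_e\mathbb R/\mathbb Z$, where $t_e$ is measured as a fraction of $\ell_e$. We give $\mathbb T$ the product topology and Haar measure. A twist is *symmetric* if all $t_e\in\{0,\frac12\}$, which means that the seams match across every cuff.

Let $X_t'$ be the hyperbolic surface glued with twist $t$. It is an open subset of a complete hyperbolic surface $X_t$. Its preimage in $\mathbb H^2$ is convex, and $X_t\setminus X'_t$ is a union of closed half-planes [AR], [BŠ, Theorem 3.4]. We call $t$ *complete* if $X_t'=X_t$. We call $t$ *ergodic* if the geodesic flow of $X_t$ is ergodic for the Liouville measure. Ergodic twists are complete.

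A *ray* is a sequence of distinct pants $P_1,P_2,\dots$ in which $P_n$ has holes $\alpha_n,\alpha_{n+1},\beta_n$ and is glued to $P_{n+1}$ along the cuff $\alpha_{n+1}$. We write
$$\ell_n=\ell(\alpha_n),\qquad \delta_n=\ell_{n+1}-\ell_n,\qquad b_n=\ell(\beta_n),$$
with $b_n=0$ for a cusp. A *tight flute* is a ray in which every $\beta_n$ is a cusp and $\alpha_1$ bounds a pair of pants with two cusps. If instead $\alpha_1$ and each $\beta_n$ bound compact surfaces, we get a *Loch Ness monster*.

### Previous results

Basmajian and Šarić [BŠ] proved that a complete twist always exists. Basmajian, Hakobyan and Šarić [BHŠ] gave sufficient conditions for ergodicity, which are exponential in the cuff lengths. For a tight flute their condition is $\sum e^{-(1-|t_n|)\ell_n/2}=\infty$, where $|t_n|\le\frac12$. They asked whether every tight flute has an ergodic twist [BHŠ, Question 1.9(3)].

> **Conjecture** (Kahn–Marković; see [HPŠ, Conjecture 1.1]). Every tight flute with non-decreasing cuff lengths has an ergodic twist.

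Basmajian, Hakobyan, Pandazis and Šarić conjectured further that the twist can be taken symmetric [HPŠ, §1.3].

Pandazis and Šarić [PŠ] showed that complete symmetric twists of tight flutes are ergodic; see [GL] for further criteria for flutes. The best result towards the conjecture is due to Hakobyan, Pandazis and Šarić [HPŠ]. They proved it when $\ell_{n+1}=\ell_n$ infinitely often. They also showed that its conclusion always holds after suitably enlarging the lengths, and extended this to surfaces with countably many ends.

For bounded cuff lengths the twists play no role. In that case Bordenave, Dong and Šarić [BDŠ] proved that ergodicity is equivalent to recurrence of $G$ with conductances $\ell_e$.

### New results

Call a ray **expanding** if
$$\liminf_{n\to\infty}\delta_n>0\qquad\text{and}\qquad \sup_n\,(b_n-\delta_n)<\infty .$$

Say that $\Sigma$ has *bounded handles* if it has finite genus after removing disjoint subsurfaces $Z_j$, where each $Z_j$ is a finite union of pants bounded by a single cuff and $\sup_j\ell(\partial Z_j)<\infty$. When $\Sigma$ has finite genus, this holds for every pants decomposition and all lengths.

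**Theorem A.**

1. *For any $\Sigma$, if some ray is expanding, then no twist is ergodic.*
2. *Suppose that $\Sigma$ has countably many ends and bounded handles. If no ray is expanding, then some symmetric twist is ergodic, and the ergodic twists form a dense $G_\delta$ in $\mathbb T$.*

In a flute or a Loch Ness monster, every ray eventually agrees with the defining ray. So Theorem A has the following special case.

**Corollary B.** *For a tight flute, or a Loch Ness monster with $\sup b_n<\infty$, the following are equivalent:*

- *some twist is ergodic;*
- *some symmetric twist is ergodic;*
- *the ergodic twists form a dense $G_\delta$;*
- $\liminf(\ell_{n+1}-\ell_n)\le0$.

Thus both conjectures fail for $\ell_n=n$, while their conclusions hold whenever $\ell_n=o(n)$. In fact the ergodic analogue of the Basmajian–Šarić theorem fails for *every* pants decomposition. Choose a ray, put $\ell_n=n$, and give all other cuffs length $1$.

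Neither hypothesis in Theorem A(2) can be dropped. If all lengths are $1$, then no ray is expanding. But by [BDŠ] no twist is ergodic when $G$ is the trivalent tree or is roughly isometric to $\mathbb Z^3$.

The next theorem has no restriction on the topology.

**Theorem C.**

1. *If the random walk on $G$ with conductances $\ell_e(1+\ell_e)$ is recurrent, then almost every twist is ergodic.*
2. *If $\sum 1/(1+\ell_n)=\infty$ along every ray, then almost every twist is complete.*

For almost every twist, this replaces the exponential weights of [BHŠ] by quadratic ones. Both parts are sharp.

**Theorem D.** *Suppose that $\Sigma$ contains a ray with $\sup b_n<\infty$.*

1. *If $\delta_n\to0$ and $\sum_n\ell_n^{-2}\exp\big(\sum_{k<n}\delta_k^2/\ell_k\big)<\infty$, then almost no twist is ergodic.*
2. *If $\delta_n\ge0$ for all $n$ and $\sum 1/\ell_n<\infty$, then almost no twist is complete.*

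For tight flutes, Theorems C and D give two exact criteria.

- If $\delta_n\to0$ and $\sum\delta_n^2/\ell_n<\infty$, then almost every twist is ergodic if and only if $\sum\ell_n^{-2}=\infty$.
- If $\ell_n$ is non-decreasing, then almost every twist is complete if and only if $\sum\ell_n^{-1}=\infty$.

For $\ell_n=n^p$ the picture is as follows.

| Exponent | Set of ergodic twists | Almost every twist is |
|---|---|---|
| $0<p\le\frac12$ | dense $G_\delta$ of full measure | ergodic |
| $\frac12<p<1$ | dense $G_\delta$ of measure zero | complete, not ergodic |
| $p=1$ | empty | complete, not ergodic |
| $p>1$ | empty | incomplete |

The paper [HPŠ] also asks for conditions on Fenchel–Nielsen coordinates that make a flute complete but not ergodic. The middle rows give such conditions, for almost every twist.

Finally, the conjecture fails by a definite margin. The proof of the next theorem is independent of the others, so it gives a second disproof.

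**Theorem E.** *Consider a tight flute with $\ell_1\ge c$ and $\delta_n\ge c>0$ for all $n$. For every twist, the bottom of the $L^2$ spectrum of the Laplacian satisfies*
$$\lambda_0(X_t)\ge\frac14\Big(\frac{c}{c+4\pi}\Big)^2 .$$

## 2. Preliminaries

### Parabolicity

Write $\mathcal E_Y(u)=\int_Y|\nabla u|^2$ for the Dirichlet energy, which is conformally invariant. We use two classical facts.

- **(P1)** A complete hyperbolic surface has ergodic geodesic flow if and only if it is *parabolic*, meaning that it has no Green function (Hopf–Tsuji–Sullivan; see [N]).
- **(P2)** On a parabolic surface, for every compact set $K$ there are compactly supported Lipschitz functions that equal $1$ on $K$ and have arbitrarily small energy. Conversely, if such functions exist for one closed disc $K$, the surface is parabolic [G, Theorem 5.1].

Punctures have zero capacity. So in the converse we may also use bounded, locally Lipschitz functions supported in the union of a compact set and finitely many cusp neighbourhoods.

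**Lemma 1.** *The set of ergodic twists is empty or a dense $G_\delta$.*

*Proof.* Fix a closed disc $K$ in the interior of one pair of pants. Let $V_j$ be the set of $t$ for which some Lipschitz function with compact support in $X'_t$ equals $1$ on $K$ and has energy less than $1/j$. Since ergodic twists are complete, the ergodic set is $\bigcap V_j$.

A change of finitely many $t_e$ is realized by bi-Lipschitz shears in thin collars disjoint from $K$. The bi-Lipschitz constant is close to $1$ when the change is small. A compact set meets only finitely many cuffs, so each $V_j$ is open. The same shears show that $\bigcap V_j$ is invariant under changing finitely many coordinates. It is therefore dense if it is nonempty. ∎

### Hexagons

Let $P$ be a pair of pants with holes $\alpha,\alpha',\beta$ of lengths $2a>0$, $2a'>0$ and $b\ge0$. Put
$$\delta=2a'-2a,\qquad m=\tfrac14\max(b-\delta,0).$$

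The seams cut $P$ into two mirror-image convex right-angled hexagons. Let $H\subset\mathbb H^2$ be one of them, with consecutive sides $\sigma,A,\tau,B,\tau',A'$. Here $A,B,A'$ are halves of $\alpha,\beta,\alpha'$, and $B$ is an ideal point if $b=0$.

Let $s$ be the length of the seam $\sigma$, which joins $\alpha$ to $\alpha'$. The hexagon formula [Bu, Chapter 2] gives
$$2\sinh^2\frac s2=\frac{\cosh(b/2)+\cosh(\delta/2)}{\sinh a\,\sinh a'}.\tag{1}$$
The numerator is at least $\frac12e^{\delta/2+2m}$ and the denominator is at most $\frac14e^{2a+\delta/2}$. Hence
$$\sinh(s/2)\ge e^{m-a}.\tag{2}$$

## 3. The obstruction: proof of Theorem A(1)

We transport a unit mass from cuff to cuff along the ray. Crossing a pair of pants costs energy where the pants are wide, and we use the extra length $\delta_n$ to dilute the mass in exactly those places. The total cost then telescopes, whatever the twists are. This is an instance of the classical finite-energy flow criterion for transience.

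Keep the notation above. Assume that, for some $M\ge1$ and some real $\kappa$,
$$b\le\delta+M,\qquad a\ge M+3,\qquad |\kappa|\le\tfrac13,\qquad\kappa\le\delta/2.\tag{3}$$
In this section $C$ denotes positive constants depending only on $M$.

Since $\delta\ge-M$, we have $a'\ge3$ and $\max(b,|\delta|)\le\delta+2M$. So (1) and (2) give
$$C^{-1}e^{-a}\le s\le Ce^{-a}.\tag{4}$$

Parametrize $\alpha$ and $\alpha'$, each with one point removed, by $(-a,a)$ and $(-a',a')$. Use signed arclength from the feet of $\sigma$, positive on $H$. Define
$$w(x)=\frac{\cosh x}{\sinh a},\qquad \phi(x)=x+\kappa\,\frac{\sinh x}{\sinh a}.$$
Then $\int_\alpha w=2$ and $\phi'=1+\kappa w\in[\frac12,\frac32]$. Since $a+\kappa\le a'$, we may regard $\phi$ as an injection of $\alpha$, minus a point, into $\alpha'$.

**Lemma 2.** *Under (3), every Lipschitz function $u$ on $P$ satisfies*
$$\int_\alpha\frac{|u\circ\phi-u|^2}{w}\,dx\le C\,\mathcal E_P(u).$$

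*Proof.* By symmetry it suffices to treat $0\le x\le a$ and to work in $H$. Use Fermi coordinates $(x,y)$ about the line containing $\sigma$, in which the metric is $dx^2+\cosh^2x\,dy^2$. Then $A=[0,a]\times\{0\}$ and $A'=[0,a']\times\{s\}$.

The side $A$ is the common perpendicular of the lines containing $\sigma$ and $\tau$. Hence $x\ge a$ on $\tau$, and likewise $x\ge a'\ge a-M/2$ on $\tau'$. The function $x$ is $1$-Lipschitz, and $B$ joins $\tau$ to $\tau'$ with length $b/2$. So on $B$ we have
$$2x\ge a+a'-b/2\ge 2a-M/2.$$
Thus the sides $\tau,B,\tau'$ all miss the rectangle $R=[0,a-M]\times[0,s]$, and $R\subset H$.

*The range $0\le x\le a-M-1$.* For $0\le\theta\le1$ put
$$\Psi(x,\theta)=\big((1-\theta)x+\theta\phi(x),\ \theta s\big)\in R .$$
This map is injective, and $\Psi(x,\cdot)$ joins $x\in\alpha$ to $\phi(x)\in\alpha'$. We have $|\phi(x)-x|\le\frac13\min(1,w(x))$. Together with (4), this shows that $|\partial_\theta\Psi|\le Cw(x)$ and that the area Jacobian of $\Psi$ is at least $w(x)/C$. By Cauchy–Schwarz,
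$$\frac{|u(\phi(x))-u(x)|^2}{w(x)}\le C\int_0^1|\nabla u(\Psi(x,\theta))|^2\,w(x)\,d\theta .$$
Integrating in $x$ bounds the contribution of this range by $C\mathcal E_R(u)$.

*The range $a-M-1\le x\le a$.* Here $w\ge1/C$. By (4), the set $R_0=[a-M-1,a-M]\times[0,s]$ is $C$-bi-Lipschitz to a unit square. All the points $x\in A$ and $\phi(x)\in A'$ under consideration lie within distance $C$ of $R_0$.

Let $\Omega$ be the intersection of $H$ with a closed ball of radius $C$ that contains $R_0$ and all these points. Then $\Omega$ is convex, has bounded diameter, and contains a ball of radius $1/C$. In the Klein model centred on that small ball, a radial map shows that $\Omega$ is $C$-bi-Lipschitz to the Euclidean unit disc. The trace and Poincaré inequalities on the disc give a number $\bar u$ with
$$\int_{\partial\Omega}|u-\bar u|^2\le C\,\mathcal E_\Omega(u).$$
Both $x$ and $\phi(x)$ lie on $\partial\Omega$, and $\phi'\ge\frac12$. So this range contributes at most $C\mathcal E_\Omega(u)$. ∎

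Now take a ray, and numbers $\kappa_n$, such that (3) holds for all $P_n$ with $n\ge N$, with the same $M$. Fix a twist. We obtain weights $w_n$ on $\alpha_n$ and maps $\phi_n:\alpha_n\to\alpha_{n+1}$.

Let $\rho_N=1/\ell_N$ on $\alpha_N$. Inductively, let $\rho_{n+1}\,dx$ be the push-forward of $\rho_n\,dx$ under $\phi_n$. Put
$$Q_n=\int_{\alpha_n}\rho_n^2\,dx,\qquad W_n=\int_{\alpha_n}\rho_n^2\,w_n\,dx .$$
A change of variables gives
$$Q_{n+1}=\int_{\alpha_n}\frac{\rho_n^2}{1+\kappa_nw_n}\,dx.\tag{5}$$

**Lemma 3.** *If $\sum W_n<\infty$, the twist is not ergodic.*

*Proof.* Suppose that it is ergodic, so that $X_t=X_t'$. Let $u$ be a compactly supported Lipschitz function equal to $1$ on $\alpha_N$. It vanishes on $\alpha_n$ for large $n$. The pants $P_n$ are distinct, so Cauchy–Schwarz and Lemma 2 give
$$1=\sum_{n\ge N}\int_{\alpha_n}(u-u\circ\phi_n)\,\rho_n\,dx\le\Big(\sum_{n\ge N} W_n\Big)^{1/2}\big(C\,\mathcal E_{X_t}(u)\big)^{1/2}.$$
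This positive lower bound on the energy contradicts (P2). ∎

*Proof of Theorem A(1).* On an expanding ray $\ell_n\to\infty$. Hence (3) holds for all large $n$, with a fixed $M$ and a fixed $\kappa_n=\kappa>0$. By (5),
$$Q_n-Q_{n+1}=\int_{\alpha_n}\rho_n^2\,\frac{\kappa w_n}{1+\kappa w_n}\,dx\ \ge\ \frac{2\kappa}3\,W_n .$$
Therefore $\sum W_n\le 3Q_N/(2\kappa)<\infty$ for every twist, and Lemma 3 applies. ∎

## 4. The construction: proof of Theorem A(2)

We follow [PŠ] and [HPŠ] in studying a symmetric surface through nested geodesics in its front half. For non-decreasing tight flutes, the existence statement can also be deduced from [HPŠ, §4]. The estimate in Step 2 handles arbitrary lengths and exactly complements the obstruction above.

Let $Y$ be the union of the pants outside the handles $Z_j$. Since $Y$ has finite genus, its dual graph has finite first Betti number. So there is a finite connected union of pants $Y_0\subset Y$ such that the rest of $Y$ consists of finitely many trees of pants, each attached to $Y_0$ along one cuff. Let $T$ be one of these trees, attached along $\alpha$.

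**Step 1: laying out hexagons.** Each pair of pants in $T$ has one *incoming* hole, facing $Y_0$. Suppose that for each pair of pants we have labelled one of the other two holes *left* and the remaining one *right*.

In the Poincaré disc, fix a half-plane and a segment $I$ of length $\ell(\alpha)/2$ on its boundary. Place a hexagon of the first pair of pants in this half-plane, with $I$ as its incoming side. Exactly one of the two mirror images puts the other two holes in the chosen left–right order, as seen on entering through $I$. Continue in the same way across every half-cuff that leads to another pair of pants of $T$.

The hexagon of $P$ lies in a closed half-plane $U_P$, bounded by the line through its incoming side. The half-planes of the children of $P$ lie in $U_P$, and are disjoint from each other and from the interior of the hexagon. So the hexagons have disjoint interiors. Doubling their union $\Pi$ along the seams produces $T$, glued with symmetric twists.

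**Step 2: one ray.** Let $P_1,P_2,\dots$ be a ray in $T$ with $\alpha_1=\alpha$. Write $U_n=U_{P_n}$, and let $a_n,s_n,m_n$ be the quantities of §2 for $P_n$. Because the ray is not expanding, there is an infinite set $S\subset\mathbb N$ such that
$$\frac12\sum_{k\in S,\ k<n}\max(\delta_k,0)\le m_n+1\qquad\text{for all }n\in S.\tag{6}$$
Indeed, if $\liminf\delta_n\le0$, choose $S$ so that the sum over all of $S$ is at most $2$. Otherwise $m_n$ is unbounded, and we can choose the elements of $S$ one at a time.

*Claim. Suppose that, for all large $n$, the hole $\beta_n$ is on the left exactly when $n\in S$. Then the half-planes $U_n$ shrink to a single point of the unit circle.*

Suppose not. The $U_n$ are nested, so their intersection then contains a half-plane. Take a geodesic segment from a point outside $U_1$ to a point of $\bigcap U_n$. It meets the lines $L_n=\partial U_n$ in order, at points $q_n$. The distances $d_n=d(q_n,q_{n+1})$ therefore have finite sum.

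Let $x_n$ be the signed distance along $L_n$ from the left end of the half-cuff to $q_n$, measured towards the right end. Put $y_n=a_n-x_n$.

- If $\beta_n$ is on the right, the seam $\sigma_n$ joins the left ends of the two half-cuffs. Then $x_n$ and $x_{n+1}$ are the signed distances of $q_n$ and $q_{n+1}$ from the line containing $\sigma_n$. Hence $x_{n+1}\le x_n+d_n$.
- If $\beta_n$ is on the left, the same argument gives $y_{n+1}\ge y_n-d_n$. Hence $x_{n+1}\le x_n+\delta_n/2+d_n$.

Summing and using (6), we find a constant $C_0$ with $x_n\le m_n+C_0$ for all $n\in S$.

For large $n\in S$, the point $q_n$ is at distance $|y_n|$ from the foot of $\sigma_n$, which is the common perpendicular of $L_n$ and $L_{n+1}$. The formula for a quadrilateral with three right angles, together with (2), gives
$$\sinh d_n\ge\sinh d(q_n,L_{n+1})=\sinh s_n\cosh y_n\ge 2e^{m_n-a_n}\cdot\tfrac12e^{a_n-x_n}\ge e^{-C_0}.$$
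This contradicts $\sum d_n<\infty$ and proves the claim.

**Step 3: all rays.** Distinct rays in $T$ starting at $\alpha$ determine distinct ends of $\Sigma$. So we can list them as $r_1,r_2,\dots$. Each $r_j$ shares only finitely many pants with the earlier rays. On its remaining pants, choose the left–right labels that the claim prescribes for $r_j$. Label all other pants arbitrarily. Then the half-planes along each $r_j$ shrink to a point $\xi_j$.

Let $\varepsilon>0$. Points have zero capacity, so there are Lipschitz functions $v_j:\mathbb C\to[0,1]$ that vanish near $\xi_j$, equal $1$ on $I$, and have energy less than $2^{-j}\varepsilon$.

Consider the pants $P$ such that no $v_j$ vanishes identically on $U_P$. They form a rooted subtree containing no ray, which is finite by König's lemma. Hence the minimum $v$ of finitely many of the $v_j$ vanishes on all but finitely many hexagons. It equals $1$ on $I$ and has energy less than $\varepsilon$. (If $T$ is finite, take $v=1$.)

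Restrict $v$ to $\Pi$ and extend it symmetrically to the double $T$. Do this for each of the finitely many trees, and extend by $1$ over $Y_0$. Set all remaining twists to $0$. We have obtained a fixed symmetric twist, and bounded functions $u$ on $Y$ of arbitrarily small energy. Each equals $1$ on $Y_0$ and is supported in finitely many pants.

**Step 4: the handles.** The lengths $\ell(\partial Z_j)$ are bounded. By the collar lemma [Bu], the curves $\partial Z_j$ have disjoint half-collars $N_j\subset Y$ of a common width $\omega>0$, each contained in one pair of pants. Each $N_j$ is uniformly bi-Lipschitz to a flat cylinder of height $\omega$ and bounded circumference. So if $\bar u_j$ is the mean of $u$ on $N_j$, then
$$\int_{N_j}|u-\bar u_j|^2\le C\,\mathcal E_{N_j}(u),$$
with $C$ independent of $j$.

On $N_j$, replace $u$ by
$$u+\big(1-d(\cdot,\partial Z_j)/\omega\big)(\bar u_j-u).$$
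Extend it by the constant $\bar u_j$ over $Z_j$. This increases the energy by at most a fixed factor. The new function still equals $1$ on $Y_0$ and is supported in finitely many pants.

By (P1) and (P2), the symmetric twist is ergodic. Lemma 1 completes the proof. ∎

## 5. Random twists: proof of Theorem C

Put $r=\frac13$ and $h_e=1+\ell_e$. The twists $t_e$ are now independent and uniform.

**Lemma 4.** *Every boundary geodesic $\alpha$ of a pair of pants $P$ contains a subset of length $\min(1,\ell(\alpha))$, called its door, with the following property. A geodesic that enters $P$ transversally through the door stays in the interior of $P$ during the time interval $(0,r]$.*

*Proof.* The universal cover of $P$ is a convex subset of $\mathbb H^2$ with infinitely many ideal points. So it contains an ideal triangle with a lift of $\alpha$ as one side. Normalize the vertices to be $-1,1,\infty$ in the upper half-plane, with the lift joining $-1$ to $1$.

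The point $i$ is at distance $\operatorname{arcsinh}1>\frac12+r$ from the other two sides. Take the door to be the projection of the unit segment of the lift centred at $i$. ∎

### Following a geodesic

Fix a unit vector $v$ in a given pair of pants, either based in the interior or pointing transversally inwards from the boundary. It defines a geodesic in $X_t$ for every $t$. By convexity, this geodesic never returns to $X'_t$ after leaving it.

Let $e_1,e_2,\dots$ be the distinct cuffs that it crosses at positive times, in order of their first crossing times $T_1<T_2<\cdots$. The list may be finite. Let $O_k$ be the event that $e_k$ exists and that at time $T_k$ the geodesic enters the next pair of pants through its door.

Reveal each twist only when the geodesic first reaches that cuff, and let $\mathcal F_k$ be generated by $(e_j,t_{e_j})_{j\le k}$. Then $\mathcal F_{k-1}$ determines whether $e_k$ exists, and it determines the path up to its arrival at $e_k$. Conditionally on $\mathcal F_{k-1}$, the twist $t_{e_k}$ is still uniform. So the entry point on the other side of $e_k$ is uniform, and
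$$\mathbb P(O_k\mid\mathcal F_{k-1})\ge 1/h_{e_k}\quad\text{whenever $e_k$ exists.}\tag{7}$$

### Proof of Theorem C(2)

As in [BŠ], it is enough to control countably many geodesics. Fix a pair of pants $P_*$. If $t$ is incomplete, some geodesic from the interior of $P_*$ reaches the interior of an attached half-plane. So a nonempty open set of vectors in $P_*$ leaves $X_t'$ in finite time. By separability, it suffices to show that each fixed $v$ does so with probability zero.

A geodesic that leaves $X'_t$ crosses infinitely many distinct cuffs, because finite unions of pants are closed in $X_t$. These cuffs form a connected subgraph of $G$, which contains a ray. By hypothesis, $\sum_k1/h_{e_k}=\infty$.

By (7) and Lévy's conditional Borel–Cantelli lemma, almost surely on this event infinitely many $O_k$ occur. By Lemma 4 they account for disjoint time intervals of length $r$ spent in $X'_t$. So the exit time cannot be finite. ∎

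### Proof of Theorem C(1)

For a unit vector $v$, let $\gamma_v:[0,r]\to X_t$ be its geodesic segment, and put
$$N(v)=\sum_{e\,:\,\gamma_v\text{ meets }e}\frac1{h_e}.$$
Each cuff is counted once, however often it is met.

Let $v$ be a fixed inward vector on the boundary of a pair of pants. By Lemma 4 the events $O_k\cap\{T_k\le r\}$ are pairwise disjoint. Also $\{T_k\le r\}\in\mathcal F_{k-1}$. Allowing $1$ for the initial cuff, (7) gives
$$\mathbb E\,N(v)\le1+\sum_k\mathbb P\big(O_k\cap\{T_k\le r\}\big)\le2.\tag{8}$$

Let $f$ be a finitely supported function on the vertices of $G$ with $f(P_*)=1$. Write $|df(e)|$ for the absolute difference of its values across $e$. Recurrence means that
$$\mathcal D(f)=\sum_e\ell_eh_e\,|df(e)|^2$$
can be made arbitrarily small [LP, Chapter 2].

Define $F$ on $X_t$ to be $f(P)$ on the interior of each $P$, and $0$ elsewhere. Put
$$J(v)=\operatorname*{ess\,sup}_{0\le s\le r}|F(\gamma_v(s))-F(\gamma_v(0))|^2 .$$

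Along $\gamma_v$, the function $F$ changes only at cuffs. At $e$ it jumps between the two values of $f$ at the ends of $e$. The intervals spanned by these pairs of values cover the interval between $F(\gamma_v(0))$ and $F(\gamma_v(s))$. Hence, for almost every $v$,
$$J(v)\le\Big(\sum_{\gamma_v\text{ meets }e}|df(e)|\Big)^2\le N(v)\sum_{\gamma_v\text{ meets }e}h_e\,|df(e)|^2.\tag{9}$$

On the unit vectors based on $e$, consider the measure $d\nu=|\sin\theta|\,d\theta\,dx$, where $\theta$ is the angle with $e$. Its total mass is $4\ell_e$. In flow-box coordinates over $e$, the Liouville measure is $d\nu\,ds$. If $\gamma_v$ meets $e$ with tangent vector $z$, then $N(v)\le N(z)+N(-z)$. Therefore
$$\int_{\{v\,:\,\gamma_v\text{ meets }e\}}N(v)\,dv\le2r\int N(z)\,d\nu(z).$$

Regard each $z$ as an inward vector of the pair of pants that it enters. This parametrization and the measure $\nu$ do not depend on $t$. So by (8), the right side has expectation at most $16r\ell_e$. Combining this with (9) gives
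$$\mathbb E\int_{T^1X_t}J(v)\,dv\le16r\,\mathcal D(f).\tag{10}$$

It remains to smooth $F$. Fix a closed disc $K$ in the interior of $P_*$, and choose $0<\eta\le r$ smaller than $d(K,\partial P_*)$. Let $k(x,y)$ be a smooth probability kernel on $\mathbb H^2$ that depends only on $d(x,y)$ and vanishes when $d(x,y)\ge\eta$. Lift $F$ to $\mathbb H^2$ and put
$$u(x)=\int k(x,y)F(y)\,dy.$$
This descends to a bounded smooth function on $X_t$ that equals $1$ on $K$. It is supported in the union of a compact set and finitely many cusp neighbourhoods.

Since $\int\nabla_xk(x,y)\,dy=0$, for almost every $x$ we have
$$|\nabla u(x)|^2\le C\int_{B(x,r)}|F(y)-F(x)|^2\,dy\le C'\int_{T^1_xX_t}J ,$$
with constants depending only on $k$. By (10), $\mathbb E\,\mathcal E_{X_t}(u)\le16rC'\,\mathcal D(f)$.

Choose functions $f_j$ with $\sum_j\mathcal D(f_j)<\infty$. Almost surely, the energies of the corresponding $u_j$ tend to $0$. By (P1) and (P2), almost every twist is ergodic. ∎

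## 6. Sharpness: proof of Theorem D

In both parts $\ell_n\to\infty$. We use the notation of §3, with $N$ large.

*Part (1).* Take $\kappa_n=\delta_n/2$, so that (3) holds for $n\ge N$.

For $n>N$, view $\rho_n$ as a function on the boundary of $P_{n-1}$. It depends only on the twists along earlier cuffs of the ray. The twist along $\alpha_n$ rotates it uniformly and independently relative to $P_n$. For $n=N$, the function $\rho_n$ is constant. In both cases, the definition of $W_n$ and (5) give
$$\mathbb EW_n=\frac{2}{\ell_n}\,\mathbb EQ_n,\qquad \mathbb EQ_{n+1}=\frac{\mathbb EQ_n}{\ell_n}\int_{\alpha_n}\frac{dx}{1+\kappa_nw_n}.$$

For $|z|\le\frac12$ we have $(1+z)^{-1}\le1-z+2z^2$. Also $\int w_n^2=\coth a_n+a_n/\sinh^2a_n\le\frac32$. So the last integral is at most $\ell_n-\delta_n+\frac34\delta_n^2$. Since $|\delta_n|/\ell_n\le\frac13$,
$$\frac{\ell_{n+1}\,\mathbb EQ_{n+1}}{\ell_n\,\mathbb EQ_n}\le\Big(1+\frac{\delta_n}{\ell_n}\Big)\Big(1-\frac{\delta_n}{\ell_n}+\frac{3\delta_n^2}{4\ell_n}\Big)\le1+\frac{\delta_n^2}{\ell_n}.$$
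As $\ell_NQ_N=1$, we conclude that
$$\mathbb E\sum_{n\ge N} W_n\le2\sum_{n\ge N}\ell_n^{-2}\exp\Big(\sum_{k<n}\delta_k^2/\ell_k\Big)<\infty .$$
By Lemma 3, almost no twist is ergodic.

*Part (2).* Take $\kappa_n=0$. Choose $z_N$ uniformly on $\alpha_N$, independently of the twists, and put $z_{n+1}=\phi_n(z_n)$. In the coordinate of $P_n$, the point $z_n$ is uniform on $\alpha_n$.

By convexity of the hexagon and (4), $z_n$ and $z_{n+1}$ are joined in $P_n$ by a path of length at most $s_n\cosh z_n\le Cw_n(z_n)$. The expected total length of these paths is at most $2C\sum1/\ell_n<\infty$. So almost surely a path of finite length leaves every compact subset of $X'_t$, and $t$ is incomplete. ∎

## 7. The spectral gap: proof of Theorem E

Both $X'_t$ and $X_t$ become topological planes when the cusps are filled in. Let $p_n$ be the cusp of $P_n$. The two cusps inside $\alpha_1$ count as earlier than every $p_n$.

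*A family of lines.* In a hexagon of $P_n$, consider the level arcs of the Fermi coordinate $x$ that start on $A'$. As in Lemma 2, $x\ge a_n$ on $\tau$ and $x\ge a_{n+1}$ on $\tau'$. So the arcs with $x<a_n$ end on $A$, and those with $a_n<x<a_{n+1}$ end on $\tau$.

An arc of the second kind, together with its mirror image, joins $\alpha_{n+1}$ to itself and separates $p_n$ from $\alpha_n$. Prolong it at both ends by arcs of the first kind in $P_{n+1},P_{n+2},\dots$. The prolongations preserve the transverse measure $|dx|$, which is arclength on every cuff.

After discarding a null set, we obtain a family $\Lambda_n$ of proper lines in $X'_t$, of transverse measure $\delta_n/2$. Each line of $\Lambda_n$ separates $p_n$ from all earlier cusps. The lines of all the families are pairwise disjoint.

*Lengths of closed geodesics.* Let $\gamma^*$ be a simple closed geodesic enclosing $k\ge2$ cusps. It lies in $X_t'$. If it encloses $p_n$ and some earlier cusp, it meets every line of $\Lambda_n$ at least twice.

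Unless $\gamma^*=\alpha_1$, there are at least $\max(1,k-2)\ge(k-1)/2$ such indices $n$. The transverse measure $|dx|$ is dominated by arclength, and $\ell_1\ge c$. So in all cases
$$\ell(\gamma^*)\ge c\,(k-1)/2.\tag{11}$$

*The isoperimetric inequality.* Let $\gamma$ be a smooth simple closed curve in $X_t$, bounding a disc $\Delta$ with $k$ cusps.

If $k\le1$, then $\Delta$ lifts to the upper half-plane or to its quotient by a horizontal translation. There the area form has the primitive $dx/y$, which has norm $1$. So $\operatorname{area}\Delta\le\ell(\gamma)$.

If $k\ge2$, then $\gamma$ is isotopic to a geodesic $\gamma^*$, which encloses area $2\pi(k-1)$. Lift the isotopy to the annular cover of $\gamma^*$. In Fermi coordinates there, the area form has the primitive $\sinh x\,dy$, which has norm at most $1$ and vanishes on $\gamma^*$. Stokes' theorem and (11) give
$$\operatorname{area}\Delta\le\ell(\gamma)+2\pi(k-1)\le(1+4\pi/c)\,\ell(\gamma).$$

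Every compact connected smooth domain lies in the disc bounded by its outer boundary curve. So the Cheeger constant $h$ of $X_t$ is at least $c/(c+4\pi)$. Cheeger's inequality $\lambda_0\ge h^2/4$ proves the theorem. ∎

By (P2), a parabolic surface has $\lambda_0=0$. This confirms that none of these flutes has an ergodic twist.

## References

- **[AR]** V. Álvarez, J. M. Rodríguez, *Structure theorems for Riemann and topological surfaces*, J. London Math. Soc. 69 (2004).
- **[BDŠ]** C. Bordenave, X. Dong, D. Šarić, *Quadratic differentials and random walks on the dual graph of a pants decomposition*, arXiv:2604.11985.
- **[BHŠ]** A. Basmajian, H. Hakobyan, D. Šarić, *The type problem for Riemann surfaces via Fenchel–Nielsen parameters*, arXiv:2011.03166.
- **[BŠ]** A. Basmajian, D. Šarić, *Geodesically complete hyperbolic structures*, arXiv:1508.02280.
- **[Bu]** P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.
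- **[G]** A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999).
- **[GL]** E. Gordillo, N. Le Quellec, *Ergodic geodesic flows and first kind flute surfaces*, arXiv:2510.24576.
- **[HPŠ]** H. Hakobyan, M. Pandazis, D. Šarić, *Inducing recurrent flows by twisting on infinite surfaces with unbounded cuffs*, arXiv:2410.10057.
- **[LP]** R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
- **[N]** P. J. Nicholls, *The Ergodic Theory of Discrete Groups*, Cambridge University Press, 1989.
- **[PŠ]** M. Pandazis, D. Šarić, *Ergodicity of the geodesic flow on symmetric surfaces*, arXiv:2211.16541.
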